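\documentclass[a4paper]{amsart}
\title[An obstruction to directed immersions]{%
  An obstruction to directed immersions \\ of closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{maintheorem}{Theorem}
 \renewcommand{\themaintheorem}{\Alph{maintheorem}}
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{fact}[theorem]{Fact}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
 \newtheorem{definition}[theorem]{Definition}
 \newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\Col}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{abstract}
An immersion of a closed oriented surface into $\R^3$ is called
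{\em $A$-directed\/} if its Gauss map takes values in a given set
$A\subset S^2$. A problem of Gromov asks which sets $A$ admit such an
immersion. The condition $A\cup(-A)=S^2$ is necessary.
We shall show that it is not sufficient, even for connected open sets.
More precisely, we construct a closed disc in $S^2$, of arbitrarily small
area and without antipodal pairs, which meets the Gauss image of every
closed immersed surface.
\end{abstract}
\maketitle

\section*{Introduction}
By a {\em closed surface\/} we mean a $C^1$-immersion
$f\colon M^2\to\R^3$ of a compact connected oriented $2$-manifold without
boundary. Self-intersections are allowed. The unit normal vector field
$\nu\colon M^2\to S^2$ is the {\em Gauss map\/} of $f$, and $\nu(M^2)$ is
the {\em Gauss image}. For $A\subset S^2$, the surface is called
{\em $A$-directed\/} if $\nu(M^2)\subset A$. In this case we also say that
$A$ {\em directs\/} $f$. If $A\neq S^2$, then $\deg(\nu)=0$, and $M^2$ is a
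torus by the Gauss-Bonnet formula.

Gromov \cite[\S 2.4.4]{Gr} studied the problem of deciding which sets
direct a closed surface; see also \cite[\S 2.1]{Gh2} and, for directed
immersions in general, \cite{EM}. For an open set $A$, there are a
necessary condition and a sufficient one:
\begin{gather*}
 A\cup(-A)=S^2, \tag{1}\label{eq:nec}\\
 \begin{minipage}{0.8\linewidth}
  for some $p\in A$, each great circle through $p$ has a closed
  semicircle lying in $A$.
 \end{minipage}\tag{2}\label{eq:suf}
\end{gather*}
Condition \eqref{eq:nec} is necessary because every height function has a
maximum. Gromov proved by convex integration that \eqref{eq:suf} is
sufficient. For instance, a torus can omit any finite set of normals which
contains no antipodal pair. Ghomi \cite{Gh1} constructed such tori
explicitly, and thereby answered a question of Gromov about the four
vertices of a regular tetrahedron. He pointed out that \eqref{eq:nec} is
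the only known necessary condition. As far as we know, it has remained open
whether every connected open set satisfying \eqref{eq:nec} directs a closed
surface.

We answer this in the negative. We give an explicit finite union of
disjoint closed discs, containing no antipodal pair, which no closed
surface can omit (Theorem~\ref{thm:B} in Section~\ref{sec:walls}). It
follows that there is a diffeomorphism of $S^2$, commuting with the
antipodal map, which carries a set satisfying \eqref{eq:suf} to a set
directing no closed surface (Corollary~\ref{cor:disc}). So no topological
criterion can decide Gromov's problem. We do not characterize all the
directing sets, and we do not treat higher dimensions.

One step has an analogue in the work of Saji, Umehara and Yamada \cite{SUY} on
wave fronts. Near a peak, which is a singular point of corank one, they
take coordinates with one axis along the null direction. They show that the
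admissible curves issuing from the peak never meet this axis. These curves
thus fall into an upper and a lower class, which no continuous deformation
can exchange. This is what quantizes the angles in their Gauss-Bonnet
formulas. We do not apply those formulas, but a similar dichotomy arises here. At
a point where the surface lies above a saddle, each omitted normal produces
a curve which ends off an axis. These curves again form two classes, and a
connected set of omitted normals cannot meet both (Theorem~\ref{thm:A}).

The size of the normals' oscillation is not controlled on small scales, so
we apply this on a collar of the surface, built from the mean curvature
flow. For the use of this flow as a smoothing on all scales, compare
Hershkovits \cite{He}. The compactness and decay argument of
Sections~\ref{sec:limits} and \ref{sec:proof} follows De Giorgi's scheme of
improvement of flatness, with test functions as in Savin \cite{S}. A
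related rigidity phenomenon, for $C^1$-functions whose gradient range is
nowhere dense, is due to Korobkov \cite{K}. The gradient ranges in our
setting can have almost full measure.

\section{The collar of a surface and its flat limits}
\label{sec:collar}

In this section, we attach a collar to a closed surface and describe it
when the surface is nearly flat. Surfaces are of class $C^\infty$ until the
proof of Theorem~\ref{thm:B}. We write $C,c$ for positive constants, and
$B_R\subset\R^2$ for the closed disc of radius $R$ about the origin.

\begin{fact}[\cite{Hu}, {\cite[Chapters 1 and 2]{M}}]\label{fact:mcf}
 The mean curvature flow of a closed immersed surface exists and is smooth
 on a maximal interval $[0,T)$ with $T<\infty$. The maximum norm of its
 shape operator $S$ is unbounded as $t\to T$. Along the flow,
 \[
  (\partial_t-\Delta)|\nabla^kS|^2\le-2|\nabla^{k+1}S|^2
   +C_k\sum_{i+j+l=k}|\nabla^iS|\,|\nabla^jS|\,|\nabla^lS|\,|\nabla^kS|.
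 \]
\end{fact}

We denote by $f_s$ the flow of $f$ at the time $t=s^2$, and by $\nu_s$ and
$S_s$ its Gauss map and shape operator. We set
\[
   a(s):=\sup_{0<\sigma\le s}\ \sigma\max_{M^2}|S_\sigma|.
\]
This function is continuous and non-decreasing, tends to $0$ as $s\to0$,
and is unbounded. Dilating $f$ only rescales the variable $s$.

\begin{lemma}\label{lem:est}
 If $a(s)\le1$, then $s^{k+1}|\nabla^kS_s|\le C_k\,a(s)$ for all $k$.
 Moreover, for each tangent vector $Y$,
 \begin{equation}\label{eq:est}
  |\partial_sf_s|\le Ca(s),\qquad
  |\partial_s\nu_s|\le C\frac{a(s)}{s},\qquad
  |\partial_sdf_s(Y)|\le C\frac{a(s)}{s}|df_s(Y)|.
 \end{equation}
\end{lemma}
\begin{proof}
 We may assume $s=1$, and write $a=a(1)$. Put $t_k=1-2^{-k}$. Then
 $|S|\le\sqrt2\,a$ on $[t_1,1]$. Suppose that $|\nabla^iS|\le Ca$ on
 $[t_k,1]$ for all $i<k$. By Fact~\ref{fact:mcf}, the function
 $W=(t-t_k)|\nabla^kS|^2+C'|\nabla^{k-1}S|^2$ satisfies
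 $(\partial_t-\Delta)W\le Ca^2$ if $C'$ is large. The maximum principle
 gives $|\nabla^kS|\le Ca$ on $[t_{k+1},1]$. The estimates \eqref{eq:est}
 follow, since $\partial_tf$ is the mean curvature vector and
 $\partial_t=(2s)^{-1}\partial_s$.
\end{proof}

The parallel surfaces $f+s\nu$ are wave fronts, and they become singular
when $s$ reaches a radius of curvature. We avoid this by letting the
surface flow at the same time.

\begin{definition}[The collar]
 Suppose that $a(1)\le\delta$, where $\delta$ is small. We set
 \[
   \Phi\colon M^2\times[0,1]\longrightarrow\R^3,\qquad
   \Phi(m,s):=f_s(m)+s\,\nu_s(m).
 \]
 By \eqref{eq:est} we have $\partial_s\Phi=\nu_s+O(\delta)$, and the
 derivative along $M^2$ is $df_s\circ(\operatorname{id}+O(\delta))$. So
 $\Phi$ is an immersion of a $3$-manifold, which we call the {\em collar}.
 Its {\em bottom\/} $s=0$ is the surface $f$, and the inward normal along
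 the bottom is $\nu$.
\end{definition}

A {\em flat sequence\/} is a sequence of triples $(f,m_0,\delta)$, where
$f$ is a closed surface, $m_0\in M^2$, and $a(1)\le\delta\to0$. We suppress
the index of the sequence, and the symbol $o(1)$ refers to this index. For
each term, take Euclidean coordinates $(x_1,x_2,x_3)$ with origin
$f_1(m_0)$ and third axis $\nu_1(m_0)$. We set
\[
    w:=(x_1,x_2),\qquad z:=x_3/\delta,
\]
and regard these also as functions on the collar, through $\Phi$.

Fix $R>0$. Since $|S_1|\le\delta$, for all late terms there is a disc
$D_R\subset M^2$ around $m_0$ such that $\xi:=w\circ f_1$ is a
diffeomorphism of $D_R$ onto $B_R$. We set $\Col_R:=D_R\times[0,1]$, and
extend $\xi$ to $\Col_R$ independently of $s$.

\begin{proposition}\label{prop:limit}
 After passing to a subsequence of a flat sequence, there is a continuous
 function $G\colon\R^2\to\R$ of at most quadratic growth, whose heat
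 evolution $G_t$ satisfies
 \begin{equation}\label{eq:heat}
   |D^2G_t|\le t^{-1/2},\qquad |G_t-G|\le3\sqrt t\qquad(0<t\le1),
 \end{equation}
 such that the following hold for each $R$.
 \begin{enumerate}
  \item For fixed $s\in(0,1]$, the surface $f_s(D_{R+1})$ contains a graph
    $z=g_s(w)$ over $B_R$, and $g_s\to G_{s^2}$ smoothly. In particular,
    $|S_s(m_0)|/\delta\to|D^2G_{s^2}(0)|$.
  \item $w-\xi\to0$ uniformly on $\Col_R$, and $z-G(w)\to0$ uniformly on
    the bottom of $\Col_R$.
  \item On $\Col_R$ we have $|\partial_s\Phi|\le2$, and
    $\partial_sx_3\ge1/2$ for $s\ge e^{-c/\delta}$. Hence
    $z\ge G(w)-o(1)$ on $\Col_R$, and $z\to\infty$ uniformly on the top
    $s=1$.
 \end{enumerate}
\end{proposition}
We call $G$ a {\em flat limit}.
\begin{proof}
 Put $e_3=\nu_1(m_0)$. By \eqref{eq:est}, on $D_{R+1}$ we have
 \begin{equation}\label{eq:drift}
   |f_s-f_0|\le C\delta s,\qquad
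   |\nu_s-e_3|\le C\delta\bigl(R+1+\log(1/s)\bigr).
 \end{equation}
 Also $df_s=df_1+O(\delta)$ when $s$ is bounded away from $0$. For such
 $s$, the map $w\circ f_s\circ\xi^{-1}$ is $C^1$-close to the identity, so
 the graph $g_s$ exists. By Lemma~\ref{lem:est}, all its derivatives are
 bounded, and the flow equation reads
 $\partial_tg=\Delta g+O(\delta^2)$. A diagonal subsequence therefore
 converges to a solution $G_t$ of the heat equation on $\R^2\times(0,1]$
 with $|D^2G_t|\le t^{-1/2}$. Since $|\partial_tG_t|\le\sqrt2\,t^{-1/2}$,
 it has a uniform limit $G$ as $t\to0$, and \eqref{eq:heat} holds. By
 uniqueness for solutions of quadratic growth, $G_t$ is the heat evolution
 of $G$. This proves (1).

 The first half of (2) follows from \eqref{eq:drift}, since $s\log(1/s)$ is
 bounded. For the second half, compare $f_0$ with $f_s$ for a small fixed
 $s$, and use (1) and \eqref{eq:heat}. Finally, \eqref{eq:drift} gives
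 $|\nu_s-e_3|\le1/4$ for $s\ge e^{-c/\delta}$, if $c$ is small. As
 $\partial_s\Phi=\nu_s+O(\delta)$ and $e^{-c/\delta}/\delta\to0$, we
 obtain (3).
\end{proof}

The surface $-f$ has the same Gauss map as $f$. Replacing $f$ by $-f$
replaces $G(w)$ by $-G(-w)$. We shall use this to exchange local minima and
local maxima.

\section{Walls and the two classes of descending curves}
\label{sec:walls}

We now define the sets which cannot be omitted. Let $\theta$ be the
longitude and $\varphi$ the latitude on $S^2$. The antipodal map is
$(\theta,\varphi)\mapsto(\theta+\pi,-\varphi)$. Fix a number
$\kappa\in(0,1]$.

\begin{definition}[Walls]\label{def:wall}
 Let $N\ge2$ be an integer. For integers $i$ and $k\ge0$ with $3^k<N$, the
 {\em wall\/} $W_{k,i}$ is the set of points which satisfy
 \[
   N\cos\varphi\ge3^k,\qquad
   \left|N\cos\varphi\left(\theta-\frac{2\pi i}{3^k}\right)
      -30\cos(N\varphi)\right|\le\kappa
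 \]
 for some real determination of $\theta$. We denote the union of all the
 walls by $X_N$.
\end{definition}

A wall is a thin wavy strip along an arc of a meridian. Fewer walls reach
the higher latitudes, so that their spacing is everywhere of order $1/N$.

\begin{lemma}\label{lem:wall}
 The set $X_N$ is a finite union of disjoint closed topological discs. Its
 area is at most $4\kappa$, and $X_N\cap(-X_N)=\emptyset$.
\end{lemma}
\begin{proof}
 Each wall is a closed disc. Consider a parallel which meets $X_N$, and let
 $k$ be the largest index of a wall meeting it. On this parallel, $X_N$
 consists of $3^k$ arcs, of half-width at most $\kappa3^{-k}$ in $\theta$,
 centered at a translate of $(2\pi/3^k)\Z$. This gives the bound for the
 area, and shows that two walls are either nested or disjoint. The
 definition is even in $\varphi$. So $-X_N$ meets the parallel in the same
 arcs rotated by $\pi$, which is an odd multiple of $\pi/3^k$. Since
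 $\pi>2\kappa$, the two families of arcs are disjoint.
\end{proof}

Consider a term of a flat sequence. We call $p\in\R^2$ a {\em slope}, put
$\ell_p:=z-p\cdot w$, and denote by
\[
    n(p):=\frac{(-\delta p,1)}{\sqrt{1+\delta^2|p|^2}}\in S^2
\]
the direction of the gradient of $\ell_p$, in the coordinates
$(x_1,x_2,x_3)$. A slope $p$ is called {\em $h$-omitted\/} if
$n(p')\notin\nu(M^2)$ whenever $|p'-p|<h$.

\begin{lemma}\label{lem:flow}
 Let $p(\lambda)$ $(0\le\lambda\le1)$ be a continuous path of $h$-omitted
 slopes. Then there are smooth vector fields $V_\lambda$ on $\Col_R$,
 depending continuously on $\lambda$, which point strictly inward along the
 bottom and satisfy
 \begin{equation}\label{eq:flow}
    |dw(V_\lambda)|\le1,\qquad d\ell_{p(\lambda)}(V_\lambda)=-h/2.
 \end{equation}
\end{lemma}
\begin{proof}
 In the local coordinates $(w,z)$, the vectors satisfying \eqref{eq:flow}
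 are
 \[
    V=(e,\ p\cdot e-h/2),\qquad |e|\le1.
 \]
 At a point of the bottom, $V$ points strictly inward if and only if
 $\omega(V)>0$, where
 $\omega=\langle\nu,\cdot\,\rangle=\omega_1\cdot dw+\omega_2\,dz$. If
 $\omega_2>0$, then $\nu=n(p')$ for some $p'$ with $|p-p'|\ge h$, and
 $\omega(V)$ is a positive multiple of $(p-p')\cdot e-h/2$. We then take
 $e=(p-p')/|p-p'|$. If $\omega_2=0$, we take $e=\omega_1/|\omega_1|$, and
 if $\omega_2<0$, we take $e=0$. The condition $\omega(V)>0$ is open, and
 it is convex in $e$. So a partition of unity on $\Col_R\times[0,1]$ gives
 the required fields.
\end{proof}

We call the forward integral curves of $V_\lambda$ {\em descending curves}.
In what follows, the slopes, the number $h$, and the value of $z$ at the
initial point stay bounded along the sequence, and the initial point
satisfies $|w|\le R-2$. By Proposition~\ref{prop:limit}, for all late terms
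a descending curve cannot reach the side or the top of $\Col_R$ within time
$1$. It cannot leave through the bottom either. Hence it exists for time
$1$, and depends continuously on $\lambda$ and on its initial point.

We can now state the counterpart of the two classes of admissible curves in
\cite[Section 2]{SUY}.

\begin{maintheorem}\label{thm:A}
 Let $q\in\Col_R$ be an initial point as above, and let $(x,y)$ be
 orthonormal coordinates of $w-w(q)$. Suppose that, for some slope $p_*$
 and some $\alpha>0$, $\beta\ge0$, $r\in(0,1]$,
 \begin{equation}\label{eq:saddle}
    \ell_{p_*}-\ell_{p_*}(q)\ge\alpha x^2-\beta y^2
 \end{equation}
 at all points of $\Col_R$ with $x^2+y^2\le r^2$. Let $(u,v)$ be the
 components of $p-p_*$ along the axes $x,y$. Take $\rho,h>0$ such that
 $\tau:=\rho^2/(\alpha h)\le r$. Then no path of $h$-omitted slopes in the
 strip $|u|\le\rho$ joins $\{v\le-\beta\tau\}$ to $\{v\ge\beta\tau\}$.
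\end{maintheorem}

We prove this at the end of the section. Our main result is the following.

\begin{maintheorem}\label{thm:B}
 For each $\kappa\in(0,1]$ there is $N_0$ such that, for all $N\ge N_0$,
 the Gauss image of every closed surface in $\R^3$ meets $X_N$.
\end{maintheorem}

Section~\ref{sec:proof} contains the proof. By Lemma~\ref{lem:wall}, the
set $S^2\setminus X_N$ is open and connected, and satisfies \eqref{eq:nec}.
We can also make it simply connected. Call a diffeomorphism of $S^2$
{\em odd\/} if it commutes with the antipodal map.

\begin{corollary}\label{cor:disc}
 There is a smoothly embedded closed disc $X\subset S^2$, of arbitrarily
 small area, such that $A:=S^2\setminus X$ satisfies \eqref{eq:nec} but
 directs no closed surface. Moreover, an odd diffeomorphism carries $A$
 onto a set which satisfies \eqref{eq:suf}.
\end{corollary}
\begin{proof}
 Take $\kappa$ small and $N\ge N_0$. Enlarge the components of $X_N$
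 slightly to smooth discs. They project to disjoint embedded discs in the
 projective plane, whose isotopies lift to odd isotopies of $S^2$. Shrink
 the discs, and move them one at a time along paths which avoid the other
 discs and their antipodes. In this way an odd diffeomorphism carries all
 of them into an open hemisphere. Join them there by thin bands into a
 single disc, and let $X$ be its preimage. Then $X\supset X_N$ and
 $X\cap(-X)=\emptyset$, and the area of $X$ is as close to that of $X_N$ as
 we wish. By the disc theorem in the projective plane, an odd
 diffeomorphism carries $X$ onto a small round cap. The complement of such
 a cap satisfies \eqref{eq:suf}.
\end{proof}

\begin{example}[A wave front]
 The obstruction disappears if singular points are allowed. The surface
 $x_3^2=b^2(1-x_1^2-x_2^2)^3$, $x_1^2+x_2^2\le1$, is a closed wave front
 with one cuspidal edge. Its unit normal field lies in an arbitrarily small
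 cap when $b>0$ is small. So every non-empty open set directs a closed
 front.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
 Suppose that there is such a path $p(\lambda)$. Follow the descending
 curve of $V_\lambda$ from $q$ for the time $\tau$, and let $(x,y)$ be the
 coordinates of its end point. By \eqref{eq:flow}, we have
 $x^2+y^2\le\tau^2\le r^2$, and $\ell_{p(\lambda)}$ has decreased by
 $h\tau/2=\rho^2/(2\alpha)$. Hence \eqref{eq:saddle} gives
 \[
   -\frac{\rho^2}{2\alpha}\ \ge\ \alpha x^2-ux-\beta y^2-vy
    \ \ge\ -\frac{\rho^2}{4\alpha}-y(\beta y+v),
 \]
 that is, $y(\beta y+v)>0$. So the curve never ends on the axis $y=0$. It
 is either {\em upper\/} ($y>0$) or {\em lower\/} ($y<0$), and by
 continuity its class does not depend on $\lambda$. But $|y|\le\tau$, so
 the curve is upper when $v\ge\beta\tau$ and lower when
 $v\le-\beta\tau$. This is a contradiction.
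\end{proof}

\section{A classification of flat limits}
\label{sec:limits}

Throughout this section, we consider a flat sequence and a sequence of
integers $N$ such that
\begin{equation}\label{eq:omit}
   \nu(M^2)\cap X_N=\emptyset,\qquad \eps:=\frac1{N\delta}\longrightarrow0.
\end{equation}
The number $\eps$ is the scale of the walls in the plane of slopes. We set
\[
    h:=\frac{\kappa\eps}{80},\qquad \gamma:=\frac{\kappa^2}{3000}.
\]

\begin{theorem}[Flat limits]\label{thm:limit}
 Let $G$ be a flat limit of such a sequence. Then, in suitable orthonormal
 coordinates,
 \begin{equation}\label{eq:form}
    G(w_1,w_2)=E(w_2)+b\,w_1w_2+b'w_1,
 \end{equation}
 where $|b|\le1$, and $E$ is a $C^{1,1}$-function with
 $|E''|\le2|b|/\sqrt\gamma$. If $b\neq0$, then along a subsequence there
 are $h$-omitted slopes converging to $\nabla G(0)$.
\end{theorem}

The proof is divided into four lemmas. Under the map $n$, the meridians
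correspond to a pencil of straight lines in the plane of slopes. After
passing to a subsequence, the center of this pencil converges in the
projective closure of the plane. There are two cases.
\begin{description}
 \item[Case I] The center tends to a point at infinity. We then call every
   slope {\em regular}.
 \item[Case II] The center tends to a slope $P$. We then call the slopes
   $p\neq P$ {\em regular}.
\end{description}
At a regular slope $p$, we call the direction of the limit pencil
{\em meridional}, and the perpendicular direction {\em zonal}. In Case I
these directions are constant. In Case II the meridional direction is that
of $p-P$.

\begin{lemma}\label{lem:pattern}
 Let $p_*$ be a sequence of slopes converging to a regular slope $p_0$. Let
 $\zeta_1,\zeta_2$ be the zonal and the meridional components, at $p_0$, of
 $(p-p_*)/\eps$. After passing to a subsequence, there are constants
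 $c_1\in[-9\pi,9\pi]$ and $c_2$ with the following property. For each $L$
 and all late terms, every slope with
 \[
   |\zeta_2|\le L,\qquad
   |\zeta_1-c_1-30\cos(\zeta_2+c_2)|\le\kappa/2
 \]
 is $h$-omitted.
\end{lemma}
\begin{proof}
 Let $(\theta_*,\varphi_*)$ be the coordinates of $n(p_*)$, and put
 $r_*=\cos\varphi_*$. On bounded sets, $n$ multiplies lengths by
 $\delta(1+o(1))$. Since $p_0$ is regular, we have $r_*\ge c\delta$, and so
 $Nr_*\to\infty$. Therefore, after choosing the signs of the axes along a
 subsequence,
 \[
   Nr_*(\theta-\theta_*)\to\zeta_1,\qquad
   N(\varphi-\varphi_*)\to\zeta_2,\qquad
   \cos\varphi/r_*\to1
 \]
 uniformly for bounded $(\zeta_1,\zeta_2)$. Choose $k$ with
 $3^{k+1}\le Nr_*<3^{k+2}$. Then the condition $N\cos\varphi\ge3^k$ holds
 for bounded $\zeta$. The numbers $Nr_*(2\pi i/3^k-\theta_*)$ have spacing
 less than $18\pi$, so one of them lies in $[-9\pi,9\pi]$. We may assume
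 that it converges to some $c_1$, and that $N\varphi_*\to c_2$ modulo
 $2\pi$. The function in Definition~\ref{def:wall} then converges to
 $\zeta_1-c_1-30\cos(\zeta_2+c_2)$, uniformly on bounded sets. This limit
 is $31$-Lipschitz, and $\kappa/2+31\kappa/80<\kappa$. The assertion
 follows from \eqref{eq:omit}.
\end{proof}

\begin{lemma}\label{lem:test}
 Let $\psi$ be a $C^2$-function such that $G-\psi$ has a local minimum at
 $w_0$, and suppose that $p_0=\nabla\psi(w_0)$ is regular. Let $Q$ be the
 quadratic term of the Taylor expansion of $\psi$ at $w_0$. Then
 \begin{enumerate}
  \item $Q\le0$ in the zonal direction at $p_0$;
  \item if $(x,y)$ are orthonormal coordinates with the $x$-axis meridional
    at $p_0$, there are no $\alpha>0$ and $\beta\in[0,\gamma\alpha)$ with
    $Q\ge\alpha x^2-\beta y^2$.
 \end{enumerate}
 At a local maximum, the same holds for $-Q$.
\end{lemma}
\begin{proof}
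 If (1) fails, then $Q\ge\alpha x^2-\beta y^2$ for some $\alpha>0$ and
 $\beta\ge0$, where the $x$-axis is zonal. So we have an inequality of this
 form if either assertion fails. Replace $\psi$ by its Taylor polynomial
 minus a small multiple of $|w-w_0|^2$, and change $\alpha,\beta$ slightly.
 Then $\psi$ is quadratic, and $w_0$ is the only minimum point of $G-\psi$
 on a disc $|w-w_0|\le2r$ with $r\le1$.

 Fix a large $R$, and let $q$ minimize $z-\psi(w)$ on the compact set
 $\Col_R\cap\{|w-w_0|\le2r\}$. By Proposition~\ref{prop:limit}, we have
 $w(q)\to w_0$ and $z(q)\to G(w_0)$. So \eqref{eq:saddle} holds with
 $p_*=\nabla\psi(w(q))\to p_0$. We take $\rho$ to be a fixed multiple of
 $\eps$. Then $\tau=\rho^2/(\alpha h)$ is also a fixed multiple of $\eps$,
 and $\tau\le r$ for all late terms. We apply Lemma~\ref{lem:pattern}.

 If the $x$-axis is zonal, then $(u,v)=\eps(\zeta_1,\zeta_2)$. Take
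 $\rho=60\eps$. The arc
 \[
    \zeta_1=c_1+30\cos(\zeta_2+c_2),\qquad |\zeta_2|\le\beta\tau/\eps
 \]
 consists of $h$-omitted slopes and lies in the strip $|u|\le\rho$. This
 contradicts Theorem~\ref{thm:A}.

 If the $x$-axis is meridional, then $(u,v)=\eps(\zeta_2,\zeta_1)$. Take
 $\rho=4\eps$. Since $|c_1|\le9\pi<30$, there is $\zeta^0\in[-\pi,\pi]$
 with $c_1+30\cos(\zeta^0+c_2)=0$. The segment $\zeta_2=\zeta^0$,
 $|\zeta_1|\le\kappa/2$ consists of $h$-omitted slopes and lies in the
 strip $|u|\le\rho$. Since
 \[
    \beta\tau=\frac{1280\,\beta}{\kappa\alpha}\,\eps<\frac{\kappa\eps}{2},
 \]
 this again contradicts Theorem~\ref{thm:A}.

 For a local maximum, we apply the above to $-f$. The corresponding test
 function $-\psi(-w)$ has the same gradient and the opposite Hessian.
\end{proof}

\begin{lemma}\label{lem:I}
 In Case I, the function $G$ has the form \eqref{eq:form}, with the stated
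 bounds for $b$ and $E$.
\end{lemma}
\begin{proof}
 Let the $w_1$-axis be zonal. Suppose that $G$ is not concave on a line
 $w_2=t$. Then, for some $u\in\R$ and $\alpha>0$, the function
 $G-uw_1-\alpha w_1^2$ is smaller at an interior point of a segment of this
 line than at both ends. After adding $\beta(w_2-t)^2$ with $\beta$ large,
 we obtain a local minimum, which contradicts Lemma~\ref{lem:test}~(1). In
 the same way, $G$ is convex on each such line. Thus
 $G=E(w_2)+F(w_2)w_1$ with continuous functions $E$ and $F$.

 By \eqref{eq:heat} with $t=1$, the second differences of $G$ in $w_2$,
 with a fixed step, are bounded uniformly in $w_1$. So those of $F$ vanish,
 and $F=b'+bw_2$. Then the mixed second derivative of $G_1$ equals $b$, and
 so $|b|\le1$.

 Suppose that a parabola with second derivative $4\alpha>0$ touches $E$
 from below at $t$. Then $G$ is touched from below at $(0,t)$ by a
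 polynomial whose quadratic term is
 \[
    2\alpha x^2+bxy\ \ge\ \alpha x^2-\frac{b^2}{4\alpha}y^2
    \qquad(x=w_2-t,\ y=w_1).
 \]
 Lemma~\ref{lem:test}~(2) gives $b^2\ge4\gamma\alpha^2$, that is,
 $4\alpha\le2|b|/\sqrt\gamma$. Hence $E(t)-|b|t^2/\sqrt\gamma$ is concave.
 In the same way $E(t)+|b|t^2/\sqrt\gamma$ is convex, and the bound for
 $E''$ follows.
\end{proof}

\begin{lemma}\label{lem:II}
 In Case II, the function $G$ is affine.
\end{lemma}
\begin{proof}
 Put $H(w)=G(w)-P\cdot w$. We call a point $w_0$ of a closed set
 $Z\subset\R^2$ {\em exposed\/} if, near $w_0$, the set $Z$ lies in a
 closed round disc which has $w_0$ on its boundary.

 First we show that the sets $\{H\le c\}$ and $\{H\ge c\}$ have no exposed
 points. Suppose that $w_0$ is an exposed point of $\{H\le c\}$. After
 enlarging the disc, we may assume that near $w_0$ this set meets the
 boundary circle only at $w_0$. Take polar coordinates $(\varrho,\omega)$
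 about the center, with $w_0=(\varrho_0,0)$. Consider a small region
 \[
    \varrho_0-\eta<\varrho\le\varrho_0+\eta,\qquad|\omega|\le\omega_0.
 \]
 If $\eta$ is small relative to $\omega_0$, then $H>c$ on the outer arc and
 on the two closed radial sides. So for small $\mu>0$, the function
 $H-\mu\log(\varrho-\varrho_0+\eta)$ has an interior minimum. The gradient
 of this logarithmic term is radial and non-zero, and its Hessian is
 positive in the perpendicular direction. This contradicts
 Lemma~\ref{lem:test}~(1). The set $\{H\ge c\}$ is treated symmetrically.

 Next, let $U$ be a component of $\{H>c\}$. We show that $U$ is convex.
 Since $U$ is polygonally connected, it suffices to show that a triangle
 with two closed sides in $U$ lies in $U$. Otherwise, after prolonging the
 two sides slightly, the triangle contains an interior point of
 $\{H\le c\}$. Take a very remote point $O$ beyond the third side. The
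 point of $\{H\le c\}$ in the triangle which is farthest from $O$ is
 interior to the triangle. It is therefore exposed, a contradiction.

 Moreover, $U$ contains a straight line. Otherwise there is a linear
 function $l$ such that all the sets $\overline U\cap\{l\ge t\}$ are
 compact. Take $w_0\in U$ and $t<l(w_0)$. The set
 \[
    Z:=\overline U\cap\{H\ge H(w_0)\}\cap\{l\ge t\}
 \]
 is compact and lies in $U$. Take a very remote point in the direction of
 $-\nabla l$. The point of $Z$ farthest from it satisfies $l>t$, and so it
 is an exposed point of $\{H\ge H(w_0)\}$. This is again a contradiction.

 Thus each component of each set $\{H>c\}$ is a strip, a half-plane or the
 plane. Any two of these are nested or disjoint, so all their boundary
 lines are parallel. Hence $H(w)=E(e\cdot w)$ for a unit vector $e$ and a
 continuous function $E$.

 Suppose that $E$ is not concave. Then we can choose $u\neq0$ and a small
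 $\alpha>0$ such that $E(t)-ut-\alpha t^2$ has a local minimum at a point
 where $u+2\alpha t\neq0$. The slope $P+(u+2\alpha t)e$ is regular, and its
 meridional direction is $e$. This contradicts Lemma~\ref{lem:test}~(2)
 with $\beta=0$. In the same way $E$ is convex, so it is affine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
 Lemmas~\ref{lem:I} and \ref{lem:II} give \eqref{eq:form}. If $b\neq0$, we
 are in Case I. Then $\nabla G(0)$ is regular, and the last assertion
 follows from Lemma~\ref{lem:pattern}.
\end{proof}

\section{The proof of Theorem~\ref{thm:B}}
\label{sec:proof}

Theorem~\ref{thm:limit} leaves only saddles as non-affine limits. We shall
exclude them by an index count. For this we need to approximate the surface
with an error much smaller than $h$, which the following lemma makes
possible.

\begin{lemma}\label{lem:decay}
 There are $\vartheta\in(0,1)$, $\delta_0>0$ and $K>0$, depending only on
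 $\kappa$, with the following property. If a closed $C^\infty$-surface
 satisfies $\nu(M^2)\cap X_N=\emptyset$, and if $a(s)\le\delta$ with
 $K/N\le\delta\le\delta_0$, then $a(\vartheta s)\le\delta/2$.
\end{lemma}
\begin{proof}
 By Theorem~\ref{thm:limit}, the flat limits considered there satisfy
 $|D^2G|\le C_*$, where $C_*\ge1$ depends only on $\kappa$. Hence
 $|D^2G_t|\le C_*$ for all $t$. Put $\vartheta=1/(4C_*)$. Since $a$ is
 non-decreasing, it suffices to show that the hypotheses imply
 $\vartheta s\,|S_{\vartheta s}|\le\delta/2$.

 Suppose that this fails for every choice of $\delta_0$ and $K$. After
 dilations we may take $s=1$. We then obtain a flat sequence satisfying
 \eqref{eq:omit}, with
 $|S_\vartheta(m_0)|/\delta>1/(2\vartheta)=2C_*$. This contradicts
 Proposition~\ref{prop:limit}~(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
 Suppose that, for arbitrarily large $N$, there is a closed surface whose
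 Gauss image misses $X_N$. Both sets are compact, so we may assume by
 approximation that the surface is of class $C^\infty$. Put
 $\delta=N^{-1/2}$, so that $\eps=N^{-1/2}$. Dilate the surface so that
 $s=1$ is the first value at which $a(s)=\delta$. Then
 $|S_1(m_0)|=\delta$ at some point $m_0$.

 We obtain a flat sequence satisfying \eqref{eq:omit}. Its flat limit $G$
 has $|D^2G_1(0)|=1$, so it is not affine. By Theorem~\ref{thm:limit}, it
 has the form \eqref{eq:form} with $b\neq0$, and we may assume that there
 are $h$-omitted slopes $p\to p_0:=\nabla G(0)$. The map
 \[
    \nabla G=\bigl(bw_2+b',\ E'(w_2)+bw_1\bigr)
 \]
 is a Lipschitz homeomorphism of $\R^2$. Hence $\nabla G-p_0$ has winding
 number $\pm1$ along the unit circle.

 We first approximate the surface by a graph. Let $k$ be the least integer
 with $2^{-k}\delta<K/N$, and put $\sigma=\vartheta^k$. Then $k\to\infty$
 and $\sigma\to0$. By Lemma~\ref{lem:decay}, we have
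 $a(\vartheta^i)\le2^{-i}\delta$ for $0\le i\le k$. Therefore
 \[
    \int_\sigma^{\vartheta^i}\frac{a(s)}{s}\,ds\le C2^{-i}\delta
    \qquad(0\le i\le k).
 \]
 For $i=0$, this and \eqref{eq:est} give $df_\sigma=df_1+O(\delta)$. So
 $f_\sigma(D_6)$ contains a graph $z=\bar g(w)$ over $B_5$. For fixed $i$,
 they show that $\nabla\bar g$ differs from $\nabla g_{\vartheta^i}$ by at
 most $C2^{-i}+o(1)$. Since $\nabla G_t\to\nabla G$ uniformly as $t\to0$,
 we conclude that
 \begin{equation}\label{eq:C1}
    \nabla\bar g\longrightarrow\nabla G\qquad\text{uniformly on }B_5.
 \end{equation}

 By \eqref{eq:est} we also have $|f_0-f_\sigma|\le C\sigma K/N$. After
 division by $\delta$, this is $o(\eps)$. Next, by
 Proposition~\ref{prop:limit}~(3), the function $x_3-\delta\bar g(w)$ on
 $\Col_4$ increases with $s$ for $s\ge e^{-c/\delta}$, and its
 $s$-derivative is at least $-3$ for smaller $s$. As
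 $e^{-c/\delta}/\delta=o(\eps)$, we obtain
 \begin{equation}\label{eq:fine}
   z=\bar g(w)+o(\eps)\ \text{ on the bottom},\qquad
   z\ge\bar g(w)-o(\eps)\ \text{ on }\Col_4.
 \end{equation}

 We now count the index. Let $\mu>0$ be the minimum of $|\nabla G-p_0|$ on
 the unit circle. Fix $\tau\in(0,1]$ so small that
 $|\nabla G(w)-\nabla G(w')|<\mu/2$ whenever $|w-w'|\le2\tau$. Apply
 Lemma~\ref{lem:flow} to the constant path $p$. For $\omega\in B_1$, let
 $q$ be the point of the bottom with $\xi(q)=\omega$, and let $q'$ be the
 point reached from $q$ by the descending curve after the time $\tau$. Then
 \[
    d(\omega):=w(q')-w(q)
 \]
 is a continuous vector field on $B_1$ with $|d|\le\tau$. Put
 $\tilde g(w)=\bar g(w)-p\cdot w$. By \eqref{eq:flow} and \eqref{eq:fine},
 for all late terms,
 \[
    \tilde g\bigl(w(q')\bigr)\le\tilde g\bigl(w(q)\bigr)
      -\frac{h\tau}{2}+o(\eps)<\tilde g\bigl(w(q)\bigr),
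 \]
 because $h\tau$ is a fixed positive multiple of $\eps$. So $d$ has no
 zeros on $B_1$, and its winding number along the unit circle is $0$.

 On the other hand, let $|\omega|=1$. By the mean value theorem,
 $d(\omega)\cdot\nabla\tilde g(w')<0$ at some point $w'$ with
 $|w'-\omega|\le2\tau$. By \eqref{eq:C1}, the vector $\nabla\tilde g(w')$
 differs from $\nabla G(\omega)-p_0$ by less than $\mu$, so these two
 vectors have positive inner product. Hence $d(\omega)$ is not a positive
 multiple of $\nabla G(\omega)-p_0$. It follows that $-d$ and
 $\nabla G-p_0$ are homotopic through non-vanishing fields along the unit
 circle. The winding number of $d$ is therefore $\pm1$. This contradiction
 completes the proof.
\end{proof}

\end{document}
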